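# Exact Traveling Envelope Solitons in Long-Range Oscillator Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quartic Fermi-Pasta-Ulam (FPU) chain with harmonic coupling $r^{-\alpha}$ carries exact traveling envelope solitons of finite energy, for every $\alpha>1$. Each solution is a pair of nonlinear Schrödinger (NLS) solitons, up to an error that stays quadratic in the amplitude for all times. Each packet drives a resonant phonon, whose exponentially small amplitude we bound from above and from below. Outside the pair the two emitted waves cancel, and the algebraic tails created by the long-range coupling hold the packets at the distance that this cancellation requires. We obtain both waves of permanent form and staggered traveling breathers, with arbitrarily small energy.

## 1. Introduction

The FPU chain [1] transports energy coherently in two ways. Supersonic solitary waves are exact solutions [2]. Envelope solitons come from a reduction to the NLS equation, which is justified on a long but finite time interval [3]. The obstacle to making them exact is that a moving packet resonates with phonons. For nearest-neighbor coupling, center manifold theory gives exact packets riding on a small oscillation that extends to infinity [4,5]. Such wings carry infinite energy. They are also seen numerically [6], and they can be removed by designing a lattice with an extra symmetry [7].

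Power-law couplings make the dispersion relation non-analytic and give localized states algebraic tails [8]. Exact solitary waves have recently been constructed for forces of infinite range [9–11], in lattices with a finite sound speed. When the harmonic coupling decays as $r^{-\alpha}$ with $1<\alpha\le3$, the sound speed is infinite and no wave can outrun the phonons.

Envelope solitons of power-law FPU chains were derived formally in [12]. For the quartic chain with $1<\alpha\le 3$, Miloshevich, Nguenang, Dauxois, Khomeriki and Ruffo [13] obtained an approximate NLS soliton and tested it numerically at $\alpha=2$. We know of no exact moving solution of finite energy for this model on the infinite chain.

Here we construct infinitely many, for every $\alpha>1$ and with no change to the Hamiltonian. They consist of two NLS solitons of amplitude $O(\epsilon)$, separated by a distance exponentially large in $1/\epsilon$. There are two families, each with its own carrier wavenumber. At $\alpha=2$ the carriers are $\pi/2$ and $2\pi/3$. The precise statement is the Theorem of Section 3.

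Several ideas have precedents. Our traveling ansatz is that of [4,5]. Canceling radiation in a bound state was studied asymptotically by Calvo and Akylas [14], and belongs to the theory of embedded solitons [15,16]. Computing exponentially small tails in wavenumber space follows Akylas and Yang [17]. Sign arguments that exclude their vanishing appear in [18], and interaction potentials for solitons in [19]. What we add is a rigorous two-sided estimate for the long-range chain, together with a binding mechanism supplied by its non-analytic dispersion.

## 2. Methods

### 2.1 Model and dispersion relation

We take the model of [13] on the infinite chain,

$$\mathcal H=\sum_\ell\frac{\dot u_\ell^2}{2}+\frac12\sum_{j>\ell}\frac{(u_j-u_\ell)^2}{|j-\ell|^\alpha}+\sum_\ell\frac{(u_{\ell+1}-u_\ell)^4}{4},$$

$$\ddot u_\ell=\sum_{j\ne\ell}\frac{u_j-u_\ell}{|j-\ell|^\alpha}+(u_{\ell+1}-u_\ell)^3-(u_\ell-u_{\ell-1})^3 .\tag{1}$$

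Its linear frequencies are given by $\omega(q)^2=\Lambda(q)=2\sum_{m\ge1}(1-\cos mq)\,m^{-\alpha}$.

**Lemma 1.** *On $(0,2\pi)$, $\omega$ is analytic and $\omega''<0$.*

*Proof.* Write $m^{-\alpha}$ as a constant times $\int_0^\infty t^{\alpha-1}e^{-mt}dt$, sum over $m$, and put $y=\sinh(t/2)$, $v=\sin(q/2)$. This gives

$$\Lambda=C_\alpha\int_0^\infty\frac{v^2}{y^2+v^2}\,(\operatorname{arsinh}y)^{\alpha-1}\frac{dy}{y},\qquad C_\alpha>0 .$$

So $\omega$ is analytic in $v>0$, $\omega_v>0$, and $\omega/v$ decreases. In logarithmic variables the integral is a convolution of two log-concave functions, hence log-concave [20]. Therefore $\omega_v=(\omega/v)\,d\log\omega/d\log v$ is nonincreasing, and $\omega''=\omega_{vv}v'^2+\omega_vv''<0$. ∎

Ordinary derivatives can thus replace the difference operators of [13] at any nonzero carrier. Near $q=0$, the expansion of the polylogarithm [21] shows that $\Lambda-\Lambda_s$ is analytic. Here $\Lambda_s$ is a multiple of $|q|^{\alpha-1}$, or of $q^{\alpha-1}\log|q|$ if $\alpha$ is an odd integer. As a distribution it satisfies

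$$\int\Lambda_s(q)e^{-iqL}dq=-2\pi L^{-\alpha}\qquad(L>0).\tag{2}$$

Fix $\sigma\in\{1,2\}$ and look for solutions

$$u_\ell=(-1)^{\sigma\ell}U(\ell-ct),\qquad u_{\ell+1}-u_\ell=(-1)^{\sigma\ell}R(\ell-ct).\tag{3}$$

With the convention $R(x)=\int\hat R(k)e^{ikx}dk$, the strain obeys

$$\hat R=K\,\widehat{R^3},\qquad K(k)=\frac{4\sin^2(q/2)}{c^2k^2-\Lambda(q)},\qquad q=k-\sigma\pi .\tag{4}$$

The function $K$ is even. By Lemma 1, $\omega(q)/k$ has on $k>\sigma\pi$ a unique global maximum $c_*$, which is nondegenerate. It is attained at $k_*=\sigma\pi+q_*$, where $q_*\in(0,\pi)$ is defined by

$$\omega(q_*)=(q_*+\sigma\pi)\,\omega'(q_*),\qquad c_*=\omega'(q_*).\tag{5}$$

On $(0,\sigma\pi)$ the ratio $\omega(q)/k$ has negative derivative, and falls to zero from a limit larger than $c_*$.

Take $c$ slightly above $c_*$. Then $K$ has exactly two real poles $\pm k_r$, with $0<k_r<\sigma\pi$. They are simple, the residue $\rho$ at $k_r$ is positive, and $K\ge0$ for $|k|>k_r$. These poles are the resonant phonon. By the Morse lemma, $K$ also has two complex poles $k_1\pm i\epsilon$ near $k_*$.

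We use $\epsilon$ as the parameter. The quantities $c,k_1,k_r$ are analytic in $\epsilon^2$, and

$$c=c_*+\frac{|\omega''(q_*)|}{2k_*}\epsilon^2+O(\epsilon^4),\qquad k_1=k_*+O(\epsilon^2),\qquad -\frac{dk_r}{d\epsilon}\asymp\epsilon .\tag{6}$$

For small $s$,

$$(s^2+\epsilon^2)K(k_1+s)=M_0(1+M_1s)+O(s^2),\qquad M_0=\frac{4\sin^2(q_*/2)}{\omega(q_*)|\omega''(q_*)|}+O(\epsilon^2).$$

Throughout, $\epsilon$ is small. The letters $C,\delta,N$ denote positive constants independent of $\epsilon$, which may change from line to line.

Subtract from $K$ its principal parts at the six poles $\pm k_r$, $\pm k_1\pm i\epsilon$. The remainder is integrable and of bounded variation, uniformly in $\epsilon$. For $\sigma=2$ this uses the monotonicity of $\Lambda(k)/k^2$ on each side of $k=0$. Hence the Green's function $G=\frac1{2\pi}\,\mathrm{pv}\!\int Ke^{ikx}dk$ is

$$G=G_1-\rho\sin k_r|x|+G_2,\qquad G_1=\frac{M_0}{\epsilon}e^{-\epsilon|x|}\cos k_1x,\qquad |G_2|\le Ce^{-\epsilon|x|}+\frac{C}{1+|x|}.\tag{7}$$

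### 2.2 A single packet

Put $d=k_1-k_r$, so that $q_*+\delta<d<k_1-\delta$. Let $\chi(s)$ be an even smooth cutoff on the scale $\epsilon$, with values in $[0,1]$, equal to $1$ for $|s|\le d-2\epsilon$ and to $0$ for $|s|\ge d-\epsilon$.

We expand in odd harmonics $n$ of the carrier, and first solve (4) with the resonance cut out:

$$g_n=K_nh_n,\qquad h_n=\sum_{n_1+n_2+n_3=n}g_{n_1}*g_{n_2}*g_{n_3},\qquad K_n(s)=\chi(s)K(nk_1+s)\ge0.\tag{8}$$

The $g_n$ are real and $g_{-n}(s)=g_n(-s)$. Define

$$[s]=\epsilon+|s|,\quad \bar s=\min(|s|,d),\quad E(s)=e^{-\pi|s|/2\epsilon},\quad S(s)=\operatorname{sech}\frac{\pi s}{2\epsilon},\quad z_{p,\Gamma}=[s]^pe^{\Gamma|s|}E\,\Pi,$$

where $\Pi(s)=d/(d-|s|)$ for $|s|\le d-\epsilon$ and $\Pi=0$ otherwise. The quantity $|K_n|+\epsilon|K_n'|$ is at most $C\Pi[s]^{-2}$ for $n=\pm1$, and at most $Cn^{-2}$ otherwise.

**Lemma 2.** *Let $0\le\Gamma\le1/(2\epsilon)$ and $p_i\ge0$. With $C$ independent of $\Gamma$,*

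$$z_{p_1,\Gamma}*z_{p_2,\Gamma}*z_{p_3,\Gamma}\le C[\bar s]^{2+p_1+p_2+p_3}e^{\Gamma\bar s}E(\bar s)\,e^{-(|s|-\bar s)/2\epsilon},\tag{9}$$

$$z_{3/2,\Gamma}*z_{0,0}*z_{0,0}\le C\Gamma^{-1}[s]^{3/2}e^{\Gamma|s|}E(s)\qquad(|s|\le d,\ \Gamma\ge1).\tag{10}$$

*Estimate (9) also holds with $\Pi$ replaced by $1$ on the whole line.*

*Proof.* On the plane $s_1+s_2+s_3=s$ put $\tau=\sum|s_i|-\bar s\ge|s|-\bar s$. The product of the exponentials is at most $e^{\Gamma\bar s}E(\bar s)e^{-\tau/\epsilon}$. Also $[s_i]\le[\bar s](1+\tau/\epsilon)$, and the set $\tau\le\tau_0$ has area at most $C(\bar s+\tau_0)^2$. This proves (9) without $\Pi$, and it handles the region where all $|s_i|\le2d/3$.

If two of the $|s_i|$ exceed $2d/3$, then $\tau\ge d/3$, and the factors $\Pi$ cost at most $C(\tau/\epsilon)^3$. If only $|s_1|$ does, then $d-|s_1|\ge\epsilon$ gives

$$|s_2|+|s_3|\le\tau+d-|s_1|\le(1+\tau/\epsilon)(d-|s_1|).$$

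So $\Pi(s_1)\le C(1+\tau/\epsilon)/(|s_2|+|s_3|)$, and this singularity is integrable in $(s_2,s_3)$. The factor $[\bar s]^2$ can be inserted because $[\bar s](1+\tau/\epsilon)\ge2d/3$.

In (10) there is an additional factor $e^{-\Gamma(|s_2|+|s_3|)}$. It is $O(\Gamma^{-1})$ if $|s_2|$ or $|s_3|$ exceeds $2d/3$. Otherwise we integrate it against $1+(|s_2|+|s_3|)^{-1}$, which again gives $O(\Gamma^{-1})$. ∎

The NLS soliton with its first correction is

$$g^0_{\pm1}=\nu\chi S\,(1\pm\tfrac32M_1s),\qquad \nu=(6M_0)^{-1/2},\qquad g_n^0=0\ \text{ for }|n|\ge3 .$$

We shall also need the linearized NLS operator

$$\mathcal LA=A-A''-\operatorname{sech}^2X\,(4A+2\bar A).$$

Its real and imaginary parts are scalar second-order operators, each with at most one decaying null solution. Its decaying kernel is therefore spanned over $\mathbb R$ by $i\operatorname{sech}X$ and $\operatorname{sech}X\tanh X$.

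**Proposition 3.** *System (8) has a solution $g_n\ge0$, continuous in $\epsilon$, such that*

$$|g_n-g_n^0|+\epsilon|(g_n-g^0_n)'|\le C3^{-|n|}z_{3/2,0},\tag{11}$$

$$|h_n|+\epsilon|h_n'|\le C3^{-|n|}E(\bar s)e^{-(|s|-\bar s)/2\epsilon},\tag{12}$$

$$|h_n^{(j)}|\le\epsilon^{-N}3^{-|n|}E(s)\qquad\text{for }j\le j_0:=3\lceil\alpha\rceil,\tag{13}$$

$$h_{\pm1}\ge\delta[s]^2E(s),\qquad h_n\ge\epsilon^{N(n)}E(s)\qquad\text{for }|s|\le d .\tag{14}$$

*Proof.* Let $\Gamma$ be large, $\epsilon\le\Gamma^{-3}$, and $z=z_{3/2,\Gamma}$. For $r=g-g^0$ use the norms

$$\|r\|_0=\sum_n3^{|n|}\sup\frac{|r_n|}{z},\qquad\|r\|=\|r\|_0+\epsilon\|r'\|_0 .$$

Until $\Gamma$ is fixed, constants do not depend on it.

*Residual.* We have $S*S*S=2(s^2+\epsilon^2)S$ and, by symmetry, $(sS)*S*S=\frac s3\,S*S*S$. Since $1-\chi\le C[s]^2$, estimate (9) gives

$$3g_1^0*g_1^0*g_{-1}^0=6\nu^3(s^2+\epsilon^2)S\,(1+\tfrac12M_1s)+O([s]^4E)\qquad(|s|\le d).$$

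Multiplication by $K_1$ returns $g_1^0+O(z_{2,0})$. The residual in the third harmonic is also $O(z_{2,0})$. These bounds survive one application of $\epsilon\partial_s$. The residual therefore has norm at most $C\sup[s]^{1/2}e^{-\Gamma|s|}\le C\Gamma^{-1/2}$.

*Linearization.* Let $T$ be the derivative of $g\mapsto(K_nh_n)$ at $g^0$. Derivatives of the convolution can be placed on $g^0$, so $T$ is compact and $\|Tr\|\le C\|r\|_0$. To invert $1-T$ uniformly for large $\Gamma$, it is enough to prove $\|r\|_0\le C\|r-Tr\|_0$.

Suppose instead that $\|r\|_0=1$ and $\|r-Tr\|_0\to0$ along a sequence with $\Gamma\to\infty$. By (10), the harmonics $|n|\ge3$ tend to zero in norm, and $(Tr)_1=o(z)$ on $|s|\ge\Gamma^{-1/3}$.

On $|s|\le\Gamma^{-1/3}$, the part $\tau\ge\epsilon^{1/2}$ of the convolution is negligible. Using $9\nu^2M_0=3/2$, we get there

$$|(Tr)_1|\le\frac32\,e^{\Gamma|s|}\,\frac{S*S*([\cdot]^{3/2}E)}{s^2+\epsilon^2}\,\sup\frac{|r_1|}{z}+o(z).$$

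Since $S*S=2s/\sinh(\pi s/2\epsilon)$, the coefficient of the supremum, divided by $z$, tends as $|s|/\epsilon\to\infty$ to

$$6\int_0^1(1-y)y^{3/2}dy=\frac{24}{35}<1 .$$

So the supremum of $|r_1|/z$ is approached at bounded $s/\epsilon$. By the Arzelà–Ascoli theorem, a subsequence of $\epsilon^{-3/2}r_1(\epsilon y)$ converges locally uniformly to a nonzero, real, exponentially decaying function. By dominated convergence, its inverse Fourier transform solves $\mathcal LA=0$. But every element of that kernel has a purely imaginary Fourier transform, a contradiction.

*Existence and upper bounds.* By (9), the terms nonlinear in $r$ have Lipschitz constant $O(\|r\|)$ on the unit ball. Fix $\Gamma$ large. The contraction principle gives a unique solution in a ball of radius $C\Gamma^{-1/2}$. This proves (11), and (9) then gives (12).

For (13), use $E(s_1)E(s_2)E(s_3)\le E(s)$ and distribute derivatives over the three factors. If $g$ has $j$ derivatives bounded by $\epsilon^{-N}E$, summably with weight $3^{|n|}$, then $h$ has $3j$. The $K_n$ are bounded by $\epsilon^{-N}$ in $C^{\lceil\alpha\rceil}$, because $\lceil\alpha\rceil<\alpha+1$. Iteration yields (13). Uniqueness and compactness give continuity in $\epsilon$.

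*Positivity.* By (11), $g_{\pm1}\ge\nu S/2$ on a fixed interval $|s|\le s_0$. Everywhere else $0\le K_n\le C/\epsilon$. Since $\sum\|g_n\|_{L^1}\le C\epsilon$, the negative parts satisfy

$$\sum\|g_n^-\|_{L^1}\le\frac C\epsilon\,\epsilon^2\sum\|g_n^-\|_{L^1}.$$

They therefore vanish.

*Lower bounds.* The first bound in (14) holds for $|s|\le s_0$. Suppose it holds for $|s|\le s_1$, and let $s_1\le|s|\le\min(2s_1,d)$. In $g_1*g_1*g_{-1}$ keep only the region where the first two arguments lie between $0.3s$ and $0.35s$. All three arguments then have the sign of $s$ and modulus between $0.3s_1$ and $0.8s_1$. Their factors $E$ multiply to $E(s)$, and $K\ge\delta\sin^2(q/2)$ there. Hence $h_1\ge\delta E$. Finitely many steps reach $|s|=d$.

For the second bound, integration over an $\epsilon$-neighborhood of $s/2$ gives $g_1*g_1\ge\epsilon^NE$ on $|s|\le d+\epsilon$. If the bound holds for $n$, then $\int_{-\epsilon}^\epsilon g_n\ge\epsilon^N$. The inequality $h_{n+2}\ge g_n*g_1*g_1$ completes the induction. ∎

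The packet with phase $\theta$ and its cube are

$$\phi=\sum_ne^{in\theta}\phi_n,\qquad\hat\phi_n(k)=g_n(k-nk_1),\qquad f=\phi^3,\qquad\hat f(k)=\sum_ne^{in\theta}h_n(k-nk_1).$$

By (11),

$$\phi=4\nu\epsilon\operatorname{sech}(\epsilon x)\cos(k_1x+\theta)+\text{error},\tag{15}$$

with an error $O(\epsilon^2)$ in $L^\infty$ and $O(\epsilon^{3/2})$ in $L^2$. The functions $\phi,\phi_x,\phi_\theta$ are $O(\epsilon^{1/2})$ in $L^2$.

The strength with which the packet drives the phonon is now known up to constants:

$$a:=h_1(-d)\asymp e^{-\pi d/2\epsilon},\qquad\hat f(k_r)=ae^{i\theta}+O(e^{-\delta/\epsilon}a).\tag{16}$$

By (13), a product of two different harmonics of $\hat f$ or $\hat\phi$ at the same $k$ is bounded in $C^1$ by

$$\epsilon^{-N}3^{-|n|-|n'|}E(2k_1)\le3^{-|n|-|n'|}e^{-\delta/\epsilon}a^2 .\tag{17}$$

### 2.3 Algebraic tails and the interaction of two packets

Away from its poles and the origin, $K$ fails to be smooth only at the points $m\pi$ with $m\equiv\sigma\pmod2$. A *pair* $(n,m)$ will mean an odd $n$ together with such an $m\ne0$. Put

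$$D=\inf_{(n,m)}|nk_*-m\pi|\le q_*,\qquad b=E(D),\qquad\beta=\alpha+2,\qquad\gamma=\tfrac12\min(1,\alpha-1).$$

Then $b/a\ge e^{\delta/\epsilon}$. Since $h_n$ is supported in $|s|\le3d$, only a bounded number of $m$ matter for each $n$, and for these $|m|\le C|n|$. By (6), $E(m\pi-nk_1)\le e^{C|n|\epsilon}E(m\pi-nk_*)$.

Say that a function of $\kappa$ has *order $p$ and size $B$* if its $j$-th derivative is at most $B|\kappa|^{p-j}$ for $j\le j_0$ and $0<|\kappa|\le1$. Suppose it is supported in $(-1,1)$ and $0\le p<j_0-1$. Splitting at $|\kappa|=1/|x|$ and integrating by parts shows that its Fourier transform is $O(B|x|^{-p-1})$. Note that $j_0\ge\alpha+4$.

Near a singular point,

$$K(m\pi+\kappa)=\frac{4\sin^2(\kappa/2)}{\Delta}+\frac{4\sin^2(\kappa/2)\,\Lambda_s}{\Delta(\Delta-\Lambda_s)},\tag{18}$$

where $\Delta=c^2(m\pi+\kappa)^2-(\Lambda-\Lambda_s)(\kappa)$ is analytic and $\Delta(0)=(cm\pi)^2$. We localize with windows $\eta(\kappa/\epsilon)$, where $\eta$ is smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$.

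**Lemma 4.** *For every $p$ there is $N$ such that*

$$|\phi|+|\phi_x|+|\phi_\theta|\le\epsilon^{-N}\big(b(1+|x|)^{-\alpha-1}+(1+|x|)^{-p}\big).$$

*Proof.* Let $\Phi=\sum2^{|n|}|\phi_n|$. By (11), $\Phi$ obeys the bound with $p=1$. Split $K_n$ into its singular windows and a smooth remainder.

By (13) and (18), each window of $K_nh_n$ is a $C^{j_0}$ function plus a function of order $\alpha$. Both have size $\epsilon^{-N}3^{-|n|}e^{C|n|\epsilon}b$. The windows therefore contribute $\epsilon^{-N}b(1+|x|)^{-\alpha-1}$ to $\Phi$.

The smooth remainders are convolution kernels decaying faster than any power, with constants polynomial in $1/\epsilon$ and uniform in $n$. They act on functions dominated by $\Phi^3$. So the bound for $p$ implies the bound for $3p$. The derivatives follow because each $\phi_n$ is band-limited. ∎

Place two packets at distance $L$:

$$\phi_+(x)=\phi(x-L/2),\qquad\phi_-(x)=\phi_+(-x).$$

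The subscripts $\pm$ have the same meaning for other functions. Call the parameters *admissible* if, for a fixed $\delta_0>0$,

$$L^{\alpha+1}\ge e^{\delta_0/\epsilon}\,b/a,\qquad L\le1/a .\tag{19}$$

Then $L$ is exponentially large. With $\lambda(x)=1+|x|/L$, Lemma 4 gives

$$|\phi_+|+|\partial\phi_+|\le\epsilon^2a/\lambda\qquad\text{on }x\le0 .\tag{20}$$

Here and below, $\partial$ is $\partial_\theta$ or $\partial_L$ at fixed $\epsilon$. The interaction potential is

$$W(\theta,L)=\int f_-\,(G*f_+)\,dx=2\pi\,\mathrm{pv}\!\int K\hat f^{\,2}e^{-ikL}dk .$$

**Lemma 5.** *Put $\varphi=2\theta-k_rL$ and $\xi_{nm}=2n\theta-m\pi L$. For admissible parameters,*

$$\partial W=\partial\Big[4\pi^2\rho a^2\sin\varphi+\sum_{(n,m)}\operatorname{Re}\big(e^{i\xi_{nm}}J_{nm}(L)\big)\Big]+O\big(\epsilon a^2+\epsilon^{-N}b^2L^{-\beta-1-\gamma}\big),\tag{21}$$

*where*

$$\begin{aligned}J_{nm}&=v_{nm}L^{-\beta}+O(B_{nm}L^{-\beta-\gamma}),\qquad \operatorname{Im}J_{nm}=O(B_{nm}L^{-\beta-1}),\\ J'_{nm}&=-\beta v_{nm}L^{-\beta-1}+O(B_{nm}L^{-\beta-1-\gamma}),\end{aligned}\tag{22}$$

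$$0\le v_{nm}=\frac{4\pi^2\alpha(\alpha+1)}{(cm\pi)^4}\,h_n(m\pi-nk_1)^2\le B_{nm}:=\epsilon^{-N}4^{-|n|}E(m\pi-nk_*)^2 .$$

*Proof.* Split $K$ into windows at $\pm k_r$, at $0$ and at the points $m\pi$, and a smooth remainder.

The remainder has a rapidly decaying kernel. In the double integral for $W$, one of the three arguments has modulus at least $L/3$. By Lemma 4 the contribution is $O(\epsilon^{-N}(b^3L^{-3\alpha-3}+L^{-p}))$ for any $p$, which is within the stated error.

In the windows, products of different harmonics are negligible by (17). The window at $0$ contributes $O(\epsilon^{-N}E(k_1)^2)$, which is also negligible. At $k_r$ only $n=1$ matters, and

$$\mathrm{pv}\!\int\eta(\kappa/\epsilon)K(k_r+\kappa)H(\kappa)e^{-i\kappa L}d\kappa=-i\pi\rho H(0)+O(\epsilon^{-N}\|H\|_{C^2}/L).$$

Together with the conjugate window, this gives the sine term.

The window at $m\pi$ gives

$$J_{nm}=2\pi\int\eta(\kappa/\epsilon)K(m\pi+\kappa)\,h_n(m\pi-nk_1+\kappa)^2e^{-i\kappa L}d\kappa .$$

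The first term of (18) contributes $O(B_{nm}L^{-j_0})$. The second, multiplied by $h_n^2$, equals $\kappa^2\Lambda_s\,h_n(m\pi-nk_1)^2/(cm\pi)^4$ plus a function of order $\alpha+1+\gamma$. Differentiating (2) twice gives the formula for $J_{nm}$. An extra factor $-i\kappa$ gives the formula for $J'_{nm}$.

The imaginary part comes from the odd part of $Kh_n^2$. For the second term of (18) this has order $\alpha+2$, up to a logarithm when $\alpha$ is an odd integer. The resulting factor $\log L\le C/\epsilon$ is absorbed in $B_{nm}$. ∎

### 2.4 Reduction to three scalar equations

Put $\|w\|_\lambda=\sup\lambda|w|$ and $\|V\|_*=\int\lambda|V|$.

**Proposition 6.** *For admissible parameters there is an even function $R=\phi_++\phi_-+w$ with $\|w\|_\lambda\le Ca$. There are also continuous real functions $F_0,F_\theta,F_L$ of $(\epsilon,\theta,L)$ with*

$$F_0=2a\cos\frac\varphi2+O(\epsilon a),\qquad F_\theta=\tfrac12\partial_\theta W+O(\epsilon a^2),\qquad F_L=\tfrac12\partial_LW+O(\epsilon a^2).\tag{23}$$

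*If all three vanish, then $R=G*R^3$ and $\widehat{R^3}(\pm k_r)=0$.*

*Proof.* For even $V$, remove the outer radiation by setting

$$\begin{aligned}\mathcal KV&=G*V+2\pi\rho\,\hat V(k_r)\sin k_r|x|\\&=(G_1+G_2)*V-2\rho\int_{|x|}^\infty\sin\big(k_r(y-|x|)\big)V(y)\,dy .\end{aligned}$$

From (7) and $\lambda(x)\le\lambda(y)\lambda(x-y)$,

$$\|\mathcal KV-G_1*V\|_\lambda\le C\|V\|_*,\qquad\|G_1*V\|_\lambda\le C\epsilon^{-1}\|V\|_* .\tag{24}$$

Let $X=\epsilon(|x|-L/2)$ and $\Theta=k_1(|x|-L/2)+\theta$, and put

$$\zeta_1=\operatorname{sech}X\sin\Theta,\qquad\zeta_2=\operatorname{sech}X\tanh X\cos\Theta .$$

We solve, for an even continuous $w$ and $\mu\in\mathbb R^2$,

$$R=\mathcal K(R^3)+\mu_1\zeta_1+\mu_2\zeta_2,\qquad\int w\zeta_i\,dx=0 .\tag{25}$$

*Residual.* Let $R_0=\phi_++\phi_-$. Let $\tilde f$ be the part of $f$ discarded in (8), whose harmonics are $(1-\chi)h_n$. Then

$$\mathcal K(R_0^3)-R_0=\mathcal K\big(\tilde f_++\tilde f_-+3\phi_+^2\phi_-+3\phi_+\phi_-^2\big).$$

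By (20), the two products have $\|\cdot\|_*\le C\epsilon^3a$. The inequality $\|V\|_{L^1}^2\le C\|\hat V\|_{L^2}\|\hat V'\|_{L^2}$, with (12) and (13), gives

$$\|\tilde f\|_{L^1}\le Ca,\qquad\|x\tilde f\|_{L^1}\le\epsilon^{-N}a .$$

The multiplier of $G_1$ is bounded except near $\pm k_1$. There it is $O(\epsilon^{-2})$, while the transform of $\tilde f$ is $O(e^{-\delta/\epsilon}a)$. So $|G_1*\tilde f|\le C\epsilon a$ and $|x||G_1*\tilde f|\le\epsilon^{-N}a$.

The same estimates hold for $\partial\tilde f_+$. We conclude that

$$\|\mathcal K(R_0^3)-R_0\|_\lambda\le Ca,\qquad\|G*\partial f_+-\partial\phi_+\|_{L^\infty}\le Ca .\tag{26}$$

*Linearization.* By (15) and (24), the operator $w\mapsto\mathcal K(3R_0^2w)$ differs by $O(\epsilon)$ in norm from the compact operator

$$\mathcal Tw=G_1*\big(48\nu^2\epsilon^2\operatorname{sech}^2X\cos^2\Theta\;w\big).$$

We claim that, under the constraints in (25),

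$$\|w\|_\lambda+|\mu|\le C\|w-\mathcal Tw-\mu_1\zeta_1-\mu_2\zeta_2\|_\lambda .$$

Otherwise take a sequence $\epsilon\to0$ along which the left side is $1$ and the last norm tends to $0$. On $x>0$ we then have $w=\operatorname{Re}(A(X)e^{i\Theta})+o(1/\lambda)$, with

$$A=8\int_{-\epsilon L/2}^\infty e^{-|X-X'|}\operatorname{sech}^2X'\;e^{-i\Theta'}\cos^2\Theta'\;w\,dX'+A_\mu,$$

$$A_\mu=(-i\mu_1+\mu_2\tanh X)\operatorname{sech}X .$$

The functions $A$ are uniformly Lipschitz and $O(e^{-|X|})$, so a subsequence converges. Substituting the expression for $w$ and averaging over the fast phase gives, in the limit, $\mathcal LA=A_\mu-A_\mu''$.

Testing against $A_\mu\in\ker\mathcal L$ gives $\mu=0$. The constraints then give $A=0$, a contradiction. By the Fredholm alternative, the linearization of (25) is uniformly invertible.

*Contraction.* We have

$$\|R_0w^2\|_*\le CL^{1/2}\|w\|_\lambda^2,\qquad\|w^3\|_*\le CL\|w\|_\lambda^3,$$

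and likewise for differences. Since $La\le1$, (25) has a unique solution in a ball $\|w\|_\lambda+|\mu|\le Ca$. It is continuous in the parameters, again by uniqueness and compactness.

*The three equations.* The function $\mathcal N=R^3-f_+-f_-$ satisfies $\|\mathcal N\|_{L^1}\le C\epsilon a$. With (16), this proves (23) for $F_0:=\widehat{R^3}(k_r)$.

For each choice of $\partial$, put $Z=\partial\phi_+$ and $Y=\partial f_+=3\phi_+^2Z$. Define the corresponding force by $F=\int(G*Y)R^3-\int YR$. With $\tilde w=\phi_-+w$,

$$F=\tfrac12\partial W+\partial\!\int f_+\big(\tfrac12G*f_+-\tfrac34\phi_+\big)+\int(G*Y-Z)\,\mathcal N+\int Z\,(\mathcal N-3\phi_+^2\tilde w).$$

The last three terms are $O(\epsilon a^2)$, for the following reasons.

- The first integral does not depend on $L$. It depends on $\theta$ only through products of different harmonics, so (17) applies.
- The second is bounded using (26).
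- In the third, on $x>0$ the bracket equals $3\phi_+\tilde w^2+\tilde w^3-\phi_-^3$, with $|\tilde w|+|\phi_-|\le Ca/\lambda$. The Cauchy–Schwarz inequality gives the bound. On $x<0$ we have $|Z|\le a$, and the bracket is $O(\epsilon a)$ in $L^1$.

Suppose finally that all three functions vanish. Then $\mathcal K(R^3)=G*R^3$, and testing (25) against both choices of $Y$ gives $\int Y(\mu_1\zeta_1+\mu_2\zeta_2)=0$. By (11), on $x>0$,

$$\partial_\theta\phi_+\simeq-4\nu\epsilon\zeta_1,\qquad(2\partial_L+k_1\partial_\theta)\phi_+\simeq4\nu\epsilon^2\zeta_2,$$

with relative $L^2$ errors $O(\epsilon)$. The half-line $x<0$ is negligible by (20). After rescaling its rows, the matrix of this system for $\mu$ has the same limit as $\epsilon\int_0^\infty\operatorname{sech}^2X\cos^2\Theta\,\zeta_i\zeta_j\,dx$. That limit is diagonal and positive, so $\mu=0$. ∎

## 3. Results

**Theorem.** *Let $\alpha>1$ and $\sigma\in\{1,2\}$. Define $q_*$ by (5) and put $k_*=q_*+\sigma\pi$. For every sufficiently small $\epsilon_0>0$ there are $\epsilon$, $\theta$ and $L$ with*

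$$|\epsilon-\epsilon_0|\le\epsilon_0^{3/2},\qquad e^{\delta/\epsilon}\le L\le e^{C/\epsilon},$$

*and an exact solution of (1) of the form (3), with the speed (6). Its energy satisfies $0<\mathcal H\le C\epsilon$. Its strain profile $R$ is even, belongs to every Sobolev space $H^j(\mathbb R)$, and satisfies, uniformly in $x$,*

$$R(x)=\epsilon A_*\frac{\cos\big(k_*(|x|-L/2)+\theta\big)}{\cosh\big(\epsilon(|x|-L/2)\big)}+O(\epsilon^2),\qquad A_*=\frac{\sqrt{2\omega(q_*)|\omega''(q_*)|/3}}{\sin(q_*/2)} .\tag{27}$$

*If no odd multiple of $q_*$ lies in $2\pi\mathbb Z$, one can take $|\epsilon-\epsilon_0|\le e^{-\delta/\epsilon_0}$.*

On the lattice, each hump in (27) has carrier $q_*$, velocity $\omega'(q_*)+O(\epsilon^2)$ and frequency $\omega(q_*)+\frac12|\omega''(q_*)|\epsilon^2+O(\epsilon^4)$. It is thus the soliton of the NLS equation derived in [13]. Since $x=\ell-ct$, the estimate holds for all times.

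*Proof.* We first find a common zero of $F_0,F_\theta,F_L$. Call a pair *resonant* if $nk_*=m\pi$. Such a pair exists exactly when an odd multiple of $q_*$ lies in $2\pi\mathbb Z$.

In the sums below, the pairs with $|n|>\epsilon^{-3/2}$ have total weight $O(2^{-\epsilon^{-3/2}})$, even after multiplication by powers of $n$. They are negligible on every scale that occurs.

**Case I: no resonant pair.** Here the algebraic tails pin both the phase and the distance.

Fix $\delta_1=\gamma(d_*-D)/(2\beta)$, where $d_*=\lim_{\epsilon\to0}d$. There are two linearly independent pairs with $|nk_*-m\pi|<D+\delta_1$:

- If $k_*/\pi$ is irrational, the odd multiples of $k_*$ are dense modulo $2\pi$. So infinitely many pairs qualify, and only finitely many of them lie on any line through the origin.
- If $k_*/\pi=P/Q$ with positive integers $P,Q$, the infimum $D>0$ is attained at some positive pair $(n,m)$. It is also attained at the independent pair $(n+2Q,m+2P)$.

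By (14), both pairs have $v_{nm}\ge\epsilon^Nb^2E(\delta_1)^2$.

Let $L_0$ be the even integer nearest to $(b/a)^{3/(2\beta)}$, evaluated at $\epsilon_0$. Let $\varphi_0$ be the odd multiple of $\pi$ nearest to $-k_r(\epsilon_0)L_0$. Put $L=L_0+y$ and consider the cylinder

$$\theta^2+y^2\le\epsilon_0^4,\qquad|\varphi-\varphi_0|\le1 .$$

The relation $k_r(\epsilon)=(2\theta-\varphi)/L$ determines $\epsilon$ continuously. By (6), $|\epsilon-\epsilon_0|\le C/(\epsilon_0L_0)$. The parameters are admissible because $\beta>3$.

Modulo $2\pi$, $\xi_{nm}$ equals $\xi=2n\theta-m\pi y$, and $|\xi|\le1$ for the pairs that matter with $|n|\le\epsilon^{-3/2}$. By (21)–(23),

$$2(\theta F_\theta+yF_L)=-L^{-\beta}\sum v_{nm}\,\xi\sin\xi+O\big(a^2+\epsilon^{-N}b^2L^{-\beta-\gamma}\big).$$

On the lateral boundary, the two independent pairs make the sum at least $\epsilon^Nb^2E(2\delta_1)$. Relative to $b^2L^{-\beta}$, and up to powers of $\epsilon$, the errors are $E((d_*-D)/2)$ and $E(3\delta_1)$. Both are exponentially smaller than $E(2\delta_1)$. Hence $\theta F_\theta+yF_L<0$ there.

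On the two caps, $F_0$ has opposite signs. The linear homotopy from $(F_\theta,F_L,F_0)$ to $(-\theta,-y,\pm(\varphi-\varphi_0))$, with the appropriate sign, has no boundary zero. The Brouwer degree is $\pm1$, so a common zero exists.

**Case II: there is a resonant pair $(Q,P)$, $Q>0$.** Here the distance is set by a balance between the algebraic force and the radiation pressure.

Now $b=1$, and (14) gives $v_{QP}\ge\epsilon^N$. Nonresonant pairs have $|nk_*-m\pi|\ge\pi/Q$, so the sum of $|n|B_{nm}$ over them is $O(e^{-\delta/\epsilon})$.

Let $j_1$ be the integer nearest to $(k_*-k_r)\,a^{-2/(\beta+1)}/2\pi$, evaluated at $\epsilon_0$. Use coordinates $(\psi,\varphi',L)$ defined by

$$2\theta=k_*L+\pi+\psi,\qquad\varphi=(2j_1+1)\pi+\varphi' .$$

Then $\epsilon$ is determined by $(k_*-k_r(\epsilon))L=2\pi j_1+\varphi'-\psi$, and

$$\xi_{nm}=n\pi+n\psi+(nk_*-m\pi)L .$$

Let $L_\pm$ be the multiples of $2Q$ nearest to $2\pi j_1/\big(k_*-k_r(\epsilon_0\pm\frac12\epsilon_0^{3/2})\big)$. Consider the box

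$$|\psi|\le\epsilon_0^2,\qquad|\varphi'|\le1,\qquad L_+\le L\le L_- .$$

In it $|\epsilon-\epsilon_0|\le\epsilon_0^{3/2}$. By (16),

$$a^2L^{\beta+1}=e^{O(\epsilon_0^{-1/2})}\ \text{ in the box},\qquad(a^2L^{\beta+1})^{\pm1}\ge e^{\delta\epsilon_0^{-1/2}}\ \text{ on }L=L_\pm .\tag{28}$$

The parameters are again admissible because $\beta>3$.

On the faces $\varphi'=\pm1$, $F_0$ has opposite signs. Throughout the box,

$$F_\theta=L^{-\beta}\Big[\sum_{\text{resonant}}n\,v_{nm}\sin n\psi+O(e^{-\delta/\epsilon})\Big],$$

so $\pm F_\theta>0$ on the faces $\psi=\pm\epsilon_0^2$.

On the faces $L=L_\pm$, every pair has $e^{i\xi_{nm}}=-e^{in\psi}$. The bound on $\operatorname{Im}J_{nm}$ in (22) gives

$$F_\theta=\sum n\sin(n\psi)\operatorname{Re}J_{nm}+O(\epsilon^{-N}L^{-\beta-1}+a^2).$$

The sum has modulus at least $\epsilon^NL^{-\beta}|\psi|$. So, at any point of these faces where $F_\theta=0$,

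$$L^{-\beta}|\psi|\le\epsilon^{-N}(L^{-\beta-1}+a^2).\tag{29}$$

At such a point consider $F_\parallel=2F_L+k_*F_\theta$. In (21), the corresponding derivative $\partial_L+\frac12k_*\partial_\theta$ turns $J_{nm}$ into $J'_{nm}+i(nk_*-m\pi)J_{nm}$. The second term is present only for nonresonant pairs. By (22) and (29), it contributes $O(e^{-\delta/\epsilon}(L^{-\beta-1}+a^2))$. Thus

$$F_\parallel=(\beta+o(1))L^{-\beta-1}\sum v_{nm}-\big(4\pi^2\rho\,(k_*-k_r)\cos\varphi'+o(1)\big)a^2 .$$

Since $\epsilon^N\le\sum v_{nm}\le\epsilon^{-N}$, (28) shows that this is negative on $L=L_+$ and positive on $L=L_-$.

Deform $F_\parallel$ linearly to $L-\frac12(L_++L_-)$. Then deform $(F_\theta,F_0)$ linearly to $(\psi,\pm\varphi')$. Neither homotopy has a boundary zero, so the degree is $\pm1$ and a common zero exists.

**Return to the lattice.** In both cases Proposition 6 gives $R=G*R^3$, with $\|R\|_{L^\infty}\le C\epsilon$ and $\|R\|_{L^2}^2\le C(\epsilon+a^2L)\le C\epsilon$.

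Since $R=O(1/|x|)$, the function $\widehat{R^3}$ is $C^1$. It vanishes at $\pm k_r$, so (4) holds. Since $K=O(k^{-2})$ at infinity, iteration gives $R\in H^j$ for all $j$. Formula (27) follows from (15), (20) and (6).

Define

$$\hat U=\frac{(e^{-iq}-1)\,\widehat{R^3}}{c^2k^2-\Lambda(q)},\qquad\text{so that}\qquad(e^{iq}-1)\hat U=\hat R .$$

This is the Fourier transform of (1) under the ansatz (3). For $\sigma=1$, $\hat U$ is integrable and we take its inverse transform.

For $\sigma=2$ we have $|\hat U|\le C\|R^3\|_{L^1}|k|/\Lambda(k)\le C/|k|$ near $0$, and we set $U=\int\hat U\,(e^{ikx}-1)\,dk$. The integral of $|\hat U||e^{ikm}-1|$ is $O(\log(2+|m|))$. The long-range sum in (1) therefore converges absolutely, and (1) follows by Fubini's theorem.

For the energy, apply $\sum_\ell|V(\ell-ct)|^2\le C\|V\|_{H^1}^2$ to $R$, to $U'$ and to each difference $(-1)^{\sigma m}U(\cdot+m)-U$. This gives

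$$\mathcal H\le C\int(1+k^2)\big(k^2+\Lambda(q)\big)|\hat U|^2dk+C\|R\|_{L^\infty}^2\|R\|_{H^1}^2 .$$

Near $\pm k_1$ and $\pm k_r$ we use $|\hat U|\le C|\hat R|$. Near $0$, for $\sigma=2$, we use the bound above together with $\Lambda(k)\ge\delta k^2$. Elsewhere $|\hat U|\le C|\widehat{R^3}|/(1+k^2)$. The same splitting gives $\|R\|_{H^1}^2\le C\epsilon$. Hence $\mathcal H\le C\epsilon$. ∎

For $\alpha=2$, the exponent used in the simulations of [13], the parameters are explicit because $\Lambda(q)=\pi q-q^2/2$ on $[0,2\pi]$:

| Family | $q_*$ | $c_*$ | $k_r$ at $\epsilon=0$ | $A_*$ | Case |
|---|---|---|---|---|---|
| Staggered breather, $\sigma=1$ | $\pi/2$ | $1/\sqrt6$ | $\sqrt3\,\pi/2$ | $2\sqrt2/3$ | I |
| Wave of permanent form, $\sigma=2$ | $2\pi/3$ | $1/4$ | $16\pi/9$ | $1/\sqrt2$ | II |

The first carrier is one of those simulated in [13].

## 4. Conclusions

For every $\alpha>1$, the long-range quartic FPU chain has exact, finite-energy, moving envelope solitons. This includes the whole range $1<\alpha\le3$, where the sound speed is infinite and only approximate solutions were known. The NLS description of these solutions holds for all times. Their energy can be arbitrarily small, so localized ballistic transport in this chain has no energy threshold.

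The non-analytic dispersion is what binds the solutions. It produces a force between the packets that can balance the recoil from the radiation trapped between them. The theorem concerns pairs of packets, at the two carriers (5) and at selected speeds. Other carriers, and the stability of the pairs, remain open.
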